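\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=blue!50!black]{hyperref}

\DeclareMathOperator{\qn}{qn}
\DeclareMathOperator{\lft}{left}
\DeclareMathOperator{\rgt}{right}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ha}{ha}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\df}[1]{\emph{#1}}

\begin{document}

\title{Sheet Decomposition: A 10-Queue Layout of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{queue layout} arranges the vertices of a graph on a line and splits the edges into queues, that is, sets in which no edge is nested inside another. The \emph{queue number} is the least possible number of queues. Dujmovi\'c, Joret, Micek, Morin, Ueckerdt, and Wood (JACM, 2020) bounded the queue number of planar graphs by $49$ using their product structure theorem, and Pupyrev (2026) recently refined this approach to obtain $33$.

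We prove that every planar graph has queue number at most $10$. The proof is self-contained and does not use the product structure theorem. It recursively cuts the graph into \emph{sheets}, subgraphs that can be drawn without crossings on the layers of a breadth-first search, so that the edges fall into five types with two queues each. The same construction lowers the upper bound on the queue number of bipartite planar graphs from $22$ to $5$, and the upper bound on the track number of planar graphs from $225$ to $90$.
\end{abstract}

\section{Introduction}

Suppose that the vertices of a simple graph $G$ are arranged in a linear order $\sigma$, denoted by $\prec_\sigma$. An edge is \df{nested} inside another edge if both of its endpoints lie strictly between the endpoints of the other. A \df{queue} is a set of edges none of which is nested inside another. A \df{$k$-queue layout} is a vertex order together with a partition of $E(G)$ into at most $k$ queues, and the \df{queue number} $\qn(G)$ is the least $k$ for which such a layout exists.

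The notion is due to Heath and Rosenberg~\cite{HR92}. In 1992, Heath, Leighton, and Rosenberg~\cite{HLR92} conjectured that a constant number of queues suffices for all planar graphs. For a long time this was known only for subclasses, among them graphs of bounded treewidth~\cite{DMW05,Wie17} and of bounded degree~\cite{BFGMMRU19}, while the general bounds were polylogarithmic~\cite{BFP13} and then logarithmic~\cite{Duj15}. For planar $3$-trees, Alam, Bekos, Gronemann, Kaufmann, and Pupyrev~\cite{ABGKP20} proved that five queues always suffice and that four may be necessary; four is still the best lower bound for planar graphs. The conjecture was proved by Dujmovi\'c, Joret, Micek, Morin, Ueckerdt, and Wood~\cite{DJMMUW20}, who derived the bound $49$ from their product structure theorem.

The subsequent improvements refine that proof. Bekos, Gronemann, and Raftopoulou~\cite{BGR23} gave an argument for $42$ queues, in which Pupyrev~\cite{PupGap26} later found a gap. A preprint of F\"orster~\cite{For24} announces $38$ queues through a variant of the product structure. The best bound so far is $33$, obtained by Pupyrev~\cite{Pup26} by ordering the paths of each part of the product decomposition in agreement with the embedding.

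We take a different route. The parts of our decomposition may contain arbitrarily many vertices of a layer, but the embedding orders these vertices from left to right, and this order is consistent between neighboring parts. This removes most of the overhead of the product.

\begin{restatable}{theorem}{maintheorem}
\label{thm:main}
Every planar graph has a $10$-queue layout.
\end{restatable}

For bipartite planar graphs, the upper bound was successively stated as $28$ by F\"orster, Kaufmann, Merker, Pupyrev, and Raftopoulou~\cite{FKMPR23}, as $25$ in~\cite{For24}, and as $22$ in~\cite{Pup26}. Five queues were known to suffice in the special case of $2$-degenerate quadrangulations~\cite{FKMPR23}. We obtain this value for the whole class.

\begin{restatable}{theorem}{bitheorem}
\label{thm:bipartite}
Every bipartite planar graph has a $5$-queue layout.
\end{restatable}

The construction also applies to the closely related \df{track number}~\cite{DPW04}, for which the best upper bound on planar graphs has been $225$~\cite{Pup20,BDHK26}.

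\begin{restatable}{theorem}{tracktheorem}
\label{thm:track}
Every planar graph has track number at most $90$.
\end{restatable}

Section~\ref{sec:prelim} collects two elementary tools. Section~\ref{sec:overview} compares the earlier constructions with ours and credits the ideas that we borrow. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:conclusions} deduces Theorems~\ref{thm:bipartite} and~\ref{thm:track} and lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $G$ is a connected planar graph drawn on the sphere. Connectivity is no restriction, since components can be laid out one after another.

\subsection{Layers and Monotone Edge Sets}

Fix a root $r\in V(G)$, and let $d(v)$ be the distance from $r$ to $v$. The \df{layers} of $G$ are the sets $V_i=\{v: d(v)=i\}$. An edge is \df{intra-layer} if its endpoints lie in one layer; otherwise they lie in consecutive layers, and the edge is \df{inter-layer}. A \df{parent} of a vertex $v\in V_i$ is any neighbor of $v$ in $V_{i-1}$. A path is \df{descending} if each vertex except the last is followed by one of its parents, and \df{ascending} if its reverse is descending. A single vertex is a path of both kinds. A vertex order is \df{layered} if it lists $V_0,V_1,\ldots$ one after another.

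We will direct the edges of $G$. The \df{span} of an edge $(u,v)$ with tail $u$ and head $v$ is $d(v)-d(u)$. A set of directed edges is \df{monotone} in an order $\sigma$ if any two of its edges $(u,v)$ and $(u',v')$ satisfy
\begin{equation}
\label{eq:monotone}
u\prec_\sigma u' \;\Longrightarrow\; v\preceq_\sigma v'.
\end{equation}

\begin{lemma}
\label{lem:monotone}
Let $\sigma$ be a layered order, and let $F$ be a set of directed edges of equal span. If \eqref{eq:monotone} holds for all pairs of edges of $F$ with $d(u)=d(u')$, then $F$ is monotone and forms a queue.
\end{lemma}

\begin{proof}
If $u\prec_\sigma u'$ and $d(u)\ne d(u')$, then $d(v)<d(v')$, so $F$ is monotone. Suppose that $(u',v')\in F$ is nested inside $(u,v)\in F$. If $u\prec_\sigma v$, then $u\prec_\sigma u'$ and $v'\prec_\sigma v$. Otherwise $u'\prec_\sigma u$ and $v\prec_\sigma v'$. Both cases contradict monotonicity.
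\end{proof}

\subsection{Left and Right}

A \df{base edge} of a graph drawn on the sphere is an edge $e$ with one of its two sides designated as the left side. A \df{transversal} is a path, other than $e$, that joins the two endpoints of $e$. For a transversal $P$, the cycle $P+e$ splits the sphere into two open discs. We write $\lft(P)$ for the disc on the left side of $e$ and $\rgt(P)$ for the other one, and we say that their points lie \df{left} and \df{right} of $P$. We write $P\le Q$ if $\lft(P)\subseteq\lft(Q)$, or equivalently $\rgt(Q)\subseteq\rgt(P)$. This is a partial order on the transversals.

\begin{lemma}
\label{lem:sides}
Let $P$ and $Q$ be transversals for the same base edge $e$.
\begin{enumerate}[label=(\roman*)]
\item If $Q$ avoids $\lft(P)$, then $P\le Q$. If $Q$ avoids $\rgt(P)$, then $Q\le P$.
\item Let $R$ be a common subpath of $P$ and $Q$ from an internal vertex $v$ to an endpoint of $e$, and let $u$ be a vertex outside $P\cup Q$. If some path from $u$ to that endpoint meets $P\cup Q$ only in $R-v$, then $u$ lies on the same side of $P$ as of $Q$.
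\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the set $\lft(P)$ is connected, avoids $Q+e$, and contains points immediately to the left of $e$. Hence it is contained in $\lft(Q)$. The second statement is symmetric.

For (ii), follow the given path from $u$ until it first meets $R$, at a vertex $z\ne v$. Then $z$ is an internal vertex of the path $R+e$, which belongs to both cycles $P+e$ and $Q+e$. Along this common path the two cycles have the same left side. So the path from $u$ arrives at $z$ from the same side of both cycles, and it meets neither cycle earlier.
\end{proof}

\section{Planar Decompositions: Old and New}
\label{sec:overview}

\subsection{The Cost of the Product Structure}

The proof in~\cite{DJMMUW20} partitions $G$ into \df{tripods}, which are unions of at most three descending paths, so that contracting the tripods gives a subgraph of a planar $3$-tree. It starts from the $5$-queue layout of~\cite{ABGKP20} for this quotient and pays two multiplicative factors. One factor of three arises because a tripod may have three vertices in a layer. Another arises because the edges between two tripods may have span $-1$, $0$, or $1$. With the edges inside tripods, the total is $3\cdot3\cdot5+4=49$. Pupyrev~\cite{Pup26} reduces the first factor to two and obtains $2\cdot3\cdot5+3=33$.

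\subsection{New Construction}

We recursively process a vertex set $X$ that lies between two connected subgraphs, a \df{floor} and a \df{ceiling}. From $X$ we remove its \df{sheet}, which consists of all vertices reachable by descending paths from the neighbors of the ceiling. The sheet is covered by noncrossing paths from the floor to the ceiling, and the rest of $X$ lies in the gaps between these paths; see Figure~\ref{fig:gap}. In each gap, we separate the \df{grounded} vertices, which can still descend to a neighbor of the floor, from the remaining \df{hanging} vertices. Both sets are instances of the same problem. For the grounded set, the floor stays the same. For the hanging set, floor and ceiling exchange their sides: the sheet becomes part of the floor, and the grounded set becomes part of the ceiling.

Two features keep the number of queues small. First, all edges between a grounded set and its hanging partner join the sheets of these two sets, and planarity orders them consistently. Only five types of edges arise in total. Second, both cuts are made so that parents lie on a prescribed side. Hence every type has only two spans, $0$ and $1$, and the total is $2\cdot5=10$.

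Several ingredients come from earlier work. Ordering the vertices layer by layer, classifying edges by span, and splitting a region according to where descending paths end are all used in~\cite{DJMMUW20}. The sheets are weakly leveled planar graphs in the sense of Bannister, Devanny, Dujmovi\'c, Eppstein, and Wood~\cite{BDDEW19}, whose layouts go back to~\cite{HR92}. Their left-to-right order is the classical order of planar $st$-graphs; see, e.g.,~\cite{TP90}. The breadth-first order of the sheets follows the layouts of graphs of bounded treewidth in~\cite{DMW05,Wie17,ABGKP20}, and the aim of keeping the vertex order compatible with the embedding is shared with~\cite{Pup26}. The new element is the recursion into grounded and hanging sets.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=.85,font=\small]
\fill[orange!20] (0.5,0)--(0.8,1.5)--(1.6,2.6)--(3,3.2)--(4.4,2.6)--(5.2,1.5)--(5.5,0)--cycle;
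\fill[blue!15] (0.5,0)--(0.65,0.75)--(2,1.5)--(3,1.1)--(4,1.6)--(5.35,0.75)--(5.5,0)--cycle;
\draw[dashed] (0.65,0.75)--(2,1.5)--(3,1.1)--(4,1.6)--(5.35,0.75);
\draw[very thick] (0.5,0)--(0.8,1.5)--(1.6,2.6)--(3,3.2)--(3,4);
\draw[very thick] (5.5,0)--(5.2,1.5)--(4.4,2.6)--(3,3.2);
\draw[line width=3pt,gray] (-1.5,0)--(7,0);
\draw[line width=3pt,gray] (-1.5,4)--(7,4);
\draw (-1.5,0)--(-1.5,4);
\node[right] at (7.1,0) {floor $A$};
\node[right] at (7.1,4) {ceiling $B$};
\node[left] at (-1.5,2) {$e$};
\node at (3,0.55) {grounded $Y_g$};
\node at (3,2.15) {hanging $Z_g$};
\node at (0.6,2.3) {$P_g$};
\node at (5.6,2.3) {$P_{g+1}$};
\end{tikzpicture}
\caption{A schematic view of one gap of a sheet. Wall edges join $P_g$ and $P_{g+1}$ to $Z_g$, step edges join them to $Y_g$, and cross edges pass over the dashed curve.}
\label{fig:gap}
\end{figure}

\section{Proof of the Main Theorem}
\label{sec:proof}

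\subsection{Regions}

During the construction we add some auxiliary vertices and edges to the drawing, without creating crossings. The resulting graph is denoted by $G^+$. Auxiliary vertices belong to no layer and do not affect $d$, and only the vertices and edges of $G$ are laid out.

A \df{region} $\rho=(A,X,B)$ consists of three pairwise disjoint vertex sets of $G^+$, the \df{floor} $A$, the \df{interior} $X\subseteq V(G)$, and the \df{ceiling} $B$, together with a base edge $e$ joining $A$ and $B$. We require the following.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item Each of $A$ and $B$ induces a connected subgraph of $G^+$.
\item From every vertex of $X$, there is a descending path in $G[X]$ to a vertex with a neighbor in $A$.
\item Some vertex of $X$ has a neighbor in $B$.
\end{enumerate}
The three sets need not cover $G^+$, and nothing is assumed about the layers of the vertices in $A$ and $B$.

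Suppose that disjoint sets $A$ and $X\neq\emptyset$ satisfy (R2) and that $A$ is connected. We can then supply a ceiling as follows. Choose an edge joining some $a\in A$ to some $x\in X$. Draw a new auxiliary vertex $b$ beside this edge, and join it to $a$ and $x$. Then $(A,X,\{b\})$ is a region with base edge $(a,b)$, either side of which may be called left. We call this operation a \df{reset}. It does not affect any region constructed before.

To obtain the \df{initial region}, attach an auxiliary vertex $a$ to the root $r$, set $A=\{a\}$ and $X=V(G)$, and apply a reset. Condition (R2) holds because every vertex other than $r$ has a parent.

\subsection{The Sheet of a Region}
\label{sec:sheet}

Let $\rho=(A,X,B)$ be a region with base edge $e$. Its \df{sheet} $S=S(\rho)$ is the set of all vertices that can be reached by a descending path in $G[X]$ from a vertex of $X$ with a neighbor in $B$. The sheet is nonempty by (R3), and it contains every parent in $X$ of each of its vertices.

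A \df{strand} is a transversal that consists of a path in $A$, followed by an ascending path in $S$ with at least one vertex, followed by a path in $B$. A strand contains at most one vertex of $S$ from each layer. Every vertex of $S$ and every inter-layer edge of $G[S]$ lies on a strand. Indeed, we can extend it downward within $S$ by (R2), extend it upward by the definition of $S$, and then reach the endpoints of $e$ by (R1).

\paragraph{Gaps.}
Fix an inclusion-maximal chain $P_1<\dots<P_m$ of strands. It defines the \df{gaps}
\[
\Gamma_0=\lft(P_1),\qquad
\Gamma_g=\rgt(P_g)\cap\lft(P_{g+1})\quad(0<g<m),\qquad
\Gamma_m=\rgt(P_m).
\]
Since the discs $\lft(P_k)$ are nested, the gaps partition the complement of $e\cup P_1\cup\dots\cup P_m$ in the sphere. We call $P_g$ and $P_{g+1}$ the \df{walls} of $\Gamma_g$; the gaps $\Gamma_0$ and $\Gamma_m$ have only one wall each. The boundary of a gap is contained in the union of $e$ and its walls. Thus a path of $G^+$ can leave a gap only through a vertex of one of its walls.

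\begin{lemma}
\label{lem:cover}
Every vertex of $S$ and every inter-layer edge of $G[S]$ lies on one of $P_1,\dots,P_m$.
\end{lemma}

\begin{proof}
Suppose not. Then the vertex, or the interior of the edge, lies in a gap $\Gamma_g$. Take a strand $Q$ through it, and follow $Q$ in both directions until it first meets a wall of $\Gamma_g$. Let this happen at $z$ in the direction of the floor and at $z'$ in the direction of the ceiling. Both vertices exist, since the endpoints of $e$ lie on every wall. Let $Q'$ follow a wall from its endpoint in $A$ to $z$, then $Q$ from $z$ to $z'$, and then a wall from $z'$ to its endpoint in $B$.

To see that $Q'$ is a strand, put $\varphi=-\infty$ on $A$, $\varphi=d$ on $S$, and $\varphi=+\infty$ on $B$. Along every strand, $\varphi$ is nondecreasing and is strictly increasing on $S$. The middle piece of $Q'$ has an internal vertex in $S$ or contains an inter-layer edge of $G[S]$, so $\varphi(z)<\varphi(z')$. Hence the two outer pieces are disjoint. The middle piece has no internal vertex on a wall, so $Q'$ is a path, and it has the required form.

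The strand $Q'$ lies in the union of $\Gamma_g$ and its walls. It therefore avoids $\lft(P_g)$ if $g>0$ and avoids $\rgt(P_{g+1})$ if $g<m$. By Lemma~\ref{lem:sides}(i), it is comparable with every $P_k$. It also differs from every $P_k$, which contradicts the maximality of the chain.
\end{proof}

\paragraph{Order within a sheet.}
For $v\in S$, the indices $k$ with $v\in P_k$ form a nonempty interval. Indeed, if $v\in P_k\cap P_l$ and $k<j<l$, then $v$ lies neither in $\lft(P_j)\subseteq\lft(P_l)$ nor in $\rgt(P_j)\subseteq\rgt(P_k)$, so $v\in P_j$. Distinct vertices of $S\cap V_i$ have disjoint intervals. We write $u<_S v$ if $u$ and $v$ lie in the same layer and the interval of $u$ precedes that of $v$. This defines a linear order on each set $S\cap V_i$. If $u<_S v$, then $u$ lies left of every $P_k$ through $v$, and $v$ lies right of every $P_k$ through $u$.

\begin{lemma}
\label{lem:sheet}
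The order $<_S$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $(u,v)$ and $(u',v')$ are edges of $G[S]$ with $u,u'\in V_i$, $v,v'\in V_{i+1}$, and $u<_S u'$, then $v\le_S v'$.
\item The endpoints of an intra-layer edge of $G[S]$ are consecutive in $<_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the two edges lie on strands $P_k$ and $P_l$ by Lemma~\ref{lem:cover}. Now $u<_S u'$ gives $k<l$, which rules out $v'<_S v$. For (ii), if $u<_S w<_S v$, then $u$ and $v$ lie on opposite sides of a strand $P_k$ through $w$, so they are not adjacent.
\end{proof}

The next lemma compares the orders of two different sheets.

\begin{lemma}
\label{lem:compare}
Let $\rho$ and $\rho'$ be regions with sheets $S$ and $S'$ and with the same base edge $e$, including its left side. Let $C$ be the floor or the ceiling of $\rho$, let $C'$ be the floor or the ceiling of $\rho'$, and assume that $S\cup C$ is disjoint from $S'\cup C'$. Let $(u,x)$ and $(v,y)$ be edges with $u,v\in S$ and $u<_S v$, where $x,y\in S'$ lie in a common layer. Then $x\le_{S'}y$.
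\end{lemma}

\begin{proof}
We may assume $x\ne y$. For $w\in\{u,v\}$, choose a strand $P^w$ through $w$ from the chain of $\rho$, and let $R^w$ be its subpath from $w$ to the endpoint of $e$ in $C$. For $w\in\{x,y\}$, define $P^w$ and $R^w$ in the same way using $\rho'$ and $C'$. The paths $R^u,R^v$ lie in $S\cup C$, and $R^x,R^y$ lie in $S'\cup C'$. As these sets are disjoint, $R^v$ and $R^y$ are disjoint and end at different endpoints of $e$. Together with the edge $(v,y)$, they form a transversal $Q$.

We claim that $R^u$ meets $P^v$ only in $R^v-v$. If $C$ is the ceiling, then $R^u$ consists of $u$, vertices of $S$ in layers above $d(u)=d(v)$, and ceiling vertices. The vertices of $P^v$ outside $R^v-v$ are $v$, vertices of $S$ in layers below $d(v)$, and floor vertices. These two sets are disjoint. The case in which $C$ is the floor is symmetric.

Since $R^u$ also avoids $R^y$, Lemma~\ref{lem:sides}(ii) applies to $P^v$ and $Q$. The vertex $u$ lies left of $P^v$, and hence it lies left of $Q$. The same argument in $\rho'$ shows that $x\notin Q$ and that $x$ lies on the same side of $Q$ as of $P^y$. As $x$ is adjacent to $u$, it lies left of $Q$, and therefore left of $P^y$. Thus $x<_{S'}y$.
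\end{proof}

\subsection{The Recursion}
\label{sec:recursion}

We keep the notation of Section~\ref{sec:sheet} and put $X_g=X\cap\Gamma_g$. By Lemma~\ref{lem:cover}, the sets $X_0,\dots,X_m$ partition $X\setminus S$. No edge joins two of these sets, and a vertex of $S$ with a neighbor in $X_g$ lies on a wall of $\Gamma_g$.

A vertex of $X_g$ is \df{grounded} if there is a descending path in $G[X_g]$ from it to a vertex with a neighbor in $A$. Otherwise it is \df{hanging}. Let $Y_g$ and $Z_g$ be the sets of grounded and hanging vertices of $X_g$. We call the pair $s=(\rho,g)$ a \df{site}, and we define its \df{grounded child} and its \df{hanging child} as
\[
\gr(s)=(A,\;Y_g,\;B\cup S\cup Z_g),
\qquad
\ha(s)=(B\cup S,\;Z_g,\;A\cup Y_g).
\]
Both inherit the base edge $e$ with its left side. A child with empty interior is discarded. If a remaining child violates (R3), we replace its ceiling and base edge by a reset, which keeps its floor and interior.

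\begin{lemma}
\label{lem:children}
The two triples above satisfy (R1) and (R2). Moreover:
\begin{enumerate}[label=(\roman*)]
\item Every edge directed from $S$ to $X_g$, or from $Z_g$ to $Y_g$, has span $0$ or $1$.
\item If $y\in Y_g$ has a neighbor in $S\cup Z_g$, then $\gr(s)$ is not reset and $y$ lies in its sheet. If $z\in Z_g$ has a neighbor in $Y_g$, then $\ha(s)$ is not reset and $z$ lies in its sheet.
\end{enumerate}
\end{lemma}

\begin{proof}
All vertices on a path witnessing that a vertex is grounded are themselves grounded. This gives (R2) for $\gr(s)$ and shows that $A\cup Y_g$ is connected. The set $B\cup S$ is connected by the definition of $S$.

Let $z\in Z_g$, and take the descending path from $z$ given by (R2) for $\rho$. This path leaves $X_g$, as otherwise $z$ would be grounded. Its first vertex outside $X_g$ lies in $S$. All earlier vertices are hanging, again because $z$ is not grounded. Thus there is a descending path in $G[Z_g]$ from $z$ to a vertex with a neighbor in $S$. This gives (R2) for $\ha(s)$ and shows that $B\cup S\cup Z_g$ is connected.

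For (i), a vertex of $S$ has no parent in $X\setminus S$. Also, a vertex of $X_g$ with a parent in $Y_g$ is grounded, so a vertex of $Z_g$ has no parent in $Y_g$. For (ii), the vertex in question has a neighbor in the ceiling of the child. Hence (R3) holds for that child, and the vertex belongs to its sheet.
\end{proof}

Starting from the initial region, we apply this step recursively to all children. The process ends because sheets are nonempty. The regions form a rooted tree, and their sheets partition $V(G)$.

\subsection{Ordering the Sheets}
\label{sec:order}

Delete from the tree of regions every edge that leads to a hanging child. We call the remaining subtrees \df{bundles}. Each bundle is rooted at the initial region or at a hanging child, and all its regions have the same floor.

We order the regions using a first-in-first-out list of bundles, which at the start contains only the bundle of the initial region. Repeatedly remove the first bundle from the list and output its regions in breadth-first order, visiting the grounded children of each region in the order of their gaps. Whenever a region is output, append to the list the bundles rooted at its hanging children, again in the order of their gaps. The sites $(\rho,g)$ are then ordered first by the position of $\rho$ and then by $g$.

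\begin{lemma}
\label{lem:order}
Let $s=(\rho,g)$ be a site, and let $s'$ be a later site.
\begin{enumerate}[label=(\roman*)]
\item If $\gr(s)$ and $\gr(s')$ exist, then $\gr(s)$ precedes $\gr(s')$.
\item If $\ha(s)$ and $\ha(s')$ exist, then all regions in the bundle of $\ha(s)$ precede all regions in the bundle of $\ha(s')$.
\item Every vertex of $Z_g$ with a neighbor in $S(\rho)$ lies in the sheet of a region in the bundle of $\ha(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the properties one at a time.
\begin{itemize}[leftmargin=*]
\item \emph{Property (i).} If the regions of $s$ and $s'$ lie in one bundle, this is a property of the breadth-first order. Otherwise it holds because each bundle is output consecutively and a grounded child lies in the bundle of its parent region.

\item \emph{Property (ii).} The bundles are appended to the list in the order of their sites.

\item \emph{Property (iii).} Such a vertex $z$ has a neighbor in the common floor of all regions in the bundle of $\ha(s)$. Whenever $z$ lies in the interior of one of these regions but not in its sheet, the one-vertex path $z$ shows that $z$ is grounded. It then lies in the interior of a grounded child, which belongs to the same bundle. The claim follows by repeating this step.\qedhere
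\end{itemize}
\end{proof}

We can now define the vertex order $\sigma$ of $G$. Vertices are compared first by their layers. Two vertices of one layer are compared by the order of the regions whose sheets contain them. Two vertices of one layer and one sheet $S$ are compared by $<_S$.

\subsection{Counting Queues}
\label{sec:counting}

For an edge of $G$, consider the deepest region $\rho$ in the tree whose interior contains both endpoints. In the notation of Sections~\ref{sec:sheet} and~\ref{sec:recursion}, the endpoints do not lie in two different sets $X_g$, nor do they both lie in one set $Y_g$ or in one set $Z_g$. Hence the edge has exactly one of the following five \df{types}, which also specify its direction.
\begin{itemize}[leftmargin=*]
\item A \df{sheet edge} joins two vertices of $S$ and is directed forward in $\sigma$.
\item A \df{step edge} is directed from $S$ to a set $Y_g$.
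\item A \df{cross edge} is directed from a set $Z_g$ to $Y_g$.
\item A \df{left wall edge} is directed from $S$ to a set $Z_g$, and its tail lies on $P_g$.
\item A \df{right wall edge} is any other edge from $S$ to a set $Z_g$. Its tail lies on $P_{g+1}$.
\end{itemize}
In the last four cases, $(\rho,g)$ is the \df{site of the edge}. Sheet edges have span $0$ or $1$ because $\sigma$ is layered, and so do the other edges by Lemma~\ref{lem:children}(i). A \df{class} is the set of all edges of $G$ with a given type and a given span. There are ten classes.

\begin{lemma}
\label{lem:classes}
Every class is monotone in $\sigma$ and forms a queue.
\end{lemma}

\begin{proof}
Let $(u,v)$ and $(u',v')$ belong to one class, with $d(u)=d(u')$ and $u\prec_\sigma u'$. Then $d(v)=d(v')$, and by Lemma~\ref{lem:monotone} it suffices to show $v\preceq_\sigma v'$. Unless the edges are sheet edges, let $s=(\rho,g)$ and $s'=(\rho',g')$ be their sites.

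\begin{itemize}[leftmargin=*]
\item \emph{Sheet edges.} If the edges lie in different sheets, then the heads are ordered in the same way as the tails. If they lie in one sheet and have span $1$, we apply Lemma~\ref{lem:sheet}(i). If they lie in one sheet and have span $0$, then $v$ is the successor of $u$ by Lemma~\ref{lem:sheet}(ii), so $v\preceq_\sigma u'\prec_\sigma v'$.

\item \emph{Wall edges.} We show that $s$ precedes $s'$. Since $u\in S(\rho)$ and $u'\in S(\rho')$, this is clear if $\rho\ne\rho'$. Let $\rho=\rho'$. For left wall edges we have $u\in P_g$ and $u'\in P_{g'}$, and for right wall edges we have $u\in P_{g+1}$ and $u'\in P_{g'+1}$. In both cases $u<_S u'$ gives $g<g'$. Now Lemma~\ref{lem:order}(ii) and (iii) give $v\prec_\sigma v'$.

\item \emph{Step edges.} By Lemma~\ref{lem:children}(ii), $v$ and $v'$ lie in the sheets of $\gr(s)$ and $\gr(s')$. If $\rho\ne\rho'$, then $s$ precedes $s'$. If $\rho=\rho'$, then $u\in P_k$ for some $k\ge g$, and $u'\in P_{k'}$ for some $k'\le g'+1$. Since $u<_S u'$ gives $k<k'$, we have $g\le g'$. Thus either $s$ precedes $s'$, and we are done by Lemma~\ref{lem:order}(i), or $s=s'$.

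In the latter case, write $\rho=(A,X,B)$. The child $\gr(s)$ is not reset, so it has the same base edge as $\rho$. We apply Lemma~\ref{lem:compare} to $\rho$ with its ceiling and to $\gr(s)$ with its floor. The lemma applies because $S\cup B$ is disjoint from $Y_g\cup A$, and it yields $v\preceq_\sigma v'$.

\item \emph{Cross edges.} By Lemma~\ref{lem:children}(ii), the tails lie in the sheets of $\ha(s)$ and $\ha(s')$, and the heads lie in the sheets of $\gr(s)$ and $\gr(s')$. If $s\ne s'$, then $u\prec_\sigma u'$ and Lemma~\ref{lem:order}(ii) show that $s$ precedes $s'$. Hence $v\prec_\sigma v'$ by Lemma~\ref{lem:order}(i).

If $s=s'$, write $\rho=(A,X,B)$. Neither child is reset, so they have the same base edge. We apply Lemma~\ref{lem:compare} to $\ha(s)$ and $\gr(s)$, each with its floor. The lemma applies because $Z_g\cup B\cup S$ is disjoint from $Y_g\cup A$, and it yields $v\preceq_\sigma v'$.\qedhere
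\end{itemize}
\end{proof}

\maintheorem*

\begin{proof}
The ten classes partition $E(G)$, and each is a queue in $\sigma$ by Lemma~\ref{lem:classes}.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

For every choice of the root, our construction gives a layered order in which the inter-layer edges use five queues and the intra-layer edges use five more. The bipartite case follows from an observation already used in~\cite{FKMPR23,Pup26}.

\bitheorem*

\begin{proof}
An intra-layer edge, together with shortest paths from its endpoints to the root, forms a closed walk of odd length. A bipartite graph therefore has no such edges, and the five classes of span $0$ are empty.
\end{proof}

A \df{track layout} is a proper vertex coloring together with a linear order $\prec$ of each color class, such that there is no \df{X-crossing}. Here an X-crossing is a pair of edges $uv$ and $u'v'$ in which $u,u'$ have one color, $v,v'$ have another color, $u\prec u'$, and $v'\prec v$. The track number is the least number of colors in a track layout. We use the standard technique of wrapping layers modulo three~\cite{DPW04,DMW05}.

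\tracktheorem*

\begin{proof}
The \df{level} of a region is the number of hanging children on the tree path from the initial region to it. Its \df{rank} is its depth in its bundle. Each bundle is output in order of nondecreasing rank. We give every region one of five \df{labels}. A region of positive rank is labeled by its rank modulo $3$. A hanging child is labeled \emph{even} or \emph{odd} according to the rank of its parent region, and the initial region is labeled \emph{even}.

The color of a vertex $v\in S(\rho)$ records $d(v)$ modulo $3$, the level of $\rho$ modulo $3$, the label of $\rho$, and the parity of the position of $v$ in $S(\rho)\cap V_{d(v)}$. There are $3\cdot3\cdot5\cdot2=90$ colors, and we order each color class by $\sigma$. The endpoints of a sheet edge have the same level and label, and they differ in layer or, by Lemma~\ref{lem:sheet}(ii), in parity. The endpoints of a step edge have the same level and different labels. The endpoints of a wall edge or a cross edge have consecutive levels. Hence the coloring is proper, and the colors of the endpoints determine which of these three cases occurs.

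Suppose that $uv$ and $u'v'$ form an X-crossing. The differences $d(v)-d(u)$ and $d(v')-d(u')$ agree modulo $3$, so they are equal. As $\sigma$ is layered, it follows that $d(u)=d(u')$ and $d(v)=d(v')$.

If both edges are inter-layer sheet edges, or both are step edges, then the colors determine their direction. They belong to one class, which contradicts Lemma~\ref{lem:classes}. If both are intra-layer sheet edges, then each joins consecutive vertices of $\sigma$. This forces $u=v'$, although these vertices have different colors.

In the remaining case, each edge is a wall edge or a cross edge. By symmetry, we may assume that $u$ and $u'$ are the endpoints of smaller level. Two cross edges again contradict Lemma~\ref{lem:classes}. Otherwise, let $s=(\rho,g)$ and $s'=(\rho',g')$ be the sites of the two edges. The vertices $v$ and $v'$ lie in sheets of the bundles of $\ha(s)$ and $\ha(s')$. By Lemma~\ref{lem:order}(ii), we reach a contradiction once we show that $s$ precedes $s'$.
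\begin{itemize}[leftmargin=*]
\item \emph{Two wall edges.} The claim is clear if $\rho\ne\rho'$. If $\rho=\rho'$, then $u$ and $u'$ have the same parity, so another vertex lies between them in $<_S$. We have $u\in P_k$ and $u'\in P_{k'}$ with $g\le k$ and $k+2\le k'\le g'+1$. Hence $g<g'$.

\item \emph{A wall edge and a cross edge.} The vertices $u$ and $u'$ lie in sheets of the bundles of $\rho$ and $\rho'$, so the claim is clear if these bundles differ. Suppose that they coincide, and let $j$ and $j'$ be the ranks of $\rho$ and $\rho'$. One of $v,v'$ lies in the sheet of a hanging child. As their labels agree, both do, and $j\equiv j'\pmod 2$. The regions whose sheets contain $u$ and $u'$ have ranks $j+\varepsilon$ and $j'+1-\varepsilon$ for some $\varepsilon\in\{0,1\}$. Their labels agree, so $j\ne j'$. From $u\prec_\sigma u'$ we get $j\le j'+1$. Since $j\equiv j'\pmod 2$, it follows that $j<j'$, and $\rho$ precedes $\rho'$.\qedhere
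\end{itemize}
\end{proof}

We have not determined the exact values. The maximum queue number is now known to lie between $4$~\cite{ABGKP20} and $10$ for planar graphs, and between $3$~\cite{FKMPR23} and $5$ for bipartite planar graphs. The maximum track number of planar graphs lies between $8$~\cite{Pup20} and $90$. One possible source of further savings is the set of intra-layer edges. They form an outerplanar graph in each layer, yet our order spends five queues on them. We do not know how to reduce this number without increasing the cost of the inter-layer edges.

\paragraph{Declaration of generative AI use.}
The proofs and the text of this paper were produced by an AI model. The construction has not been implemented or checked by computer.

\end{document}
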